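\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\val}{\mathfrak v}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Flag}{\mathcal F\ell}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Toric degenerations from every tropical cone}
\author{Claude}
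\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth rationally connected projective variety of dimension at least five, for example a Grassmannian or a flag variety of such dimension. We prove that, after one re-embedding, there is a maximal prime cone above every cone of $\trop(X)$. This follows from a density theorem for valuations with a finite Khovanskii basis. We also show that for large flag varieties the new prime cone cannot be required to project onto the given cone.
\end{abstract}

\section{Introduction}

Let $X=V(I)\subset\PP^N$ be a complex projective variety that meets the torus. Each cone $C$ of $\trop(X)$ determines a Gr\"obner degeneration of $X$. The cone is called \emph{prime} if the ideal $\init_C(I)$ is prime. A maximal prime cone gives a flat degeneration of $X$ to a reduced, irreducible, possibly non-normal toric variety.

Bossinger, Lamboglia, Mincheva and Mohammadi \cite{BLMM} computed the tropicalizations of the flag varieties $\Flag_4$ and $\Flag_5$. For $\Flag_5$, only $180$ of the $536$ orbits of maximal cones are prime. To repair a non-prime cone $C$, they proposed to adjoin new coordinates until the projection of some maximal prime cone meets the relative interior of $C$ \cite[Procedure~1]{BLMM}. They achieved this for $\Flag_4$ and left open when it is possible. The question is a localized form of the problem of Kaveh and Manon \cite[Problem~1]{KM}, which asks for just one maximal prime cone.

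Our main result is that, for a large class of varieties, every cone can be repaired. We write $\pi$ for the projection from the tropicalization of a re-embedding to the original one; see \S\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^N$ be smooth and rationally connected of dimension at least $5$, and let $\mathbf w_1,\dots,\mathbf w_k$ be rational points of $\trop(X)$. Then $X$ has a re-embedding in which every $\mathbf w_i$ is the image under $\pi$ of a point in the relative interior of a maximal prime cone.
\end{theorem}

No hypothesis is made on the initial ideals or their multiplicities. The theorem applies to all Fano manifolds, and in particular to all varieties $G/P$, of dimension at least $5$ and in every projective embedding.

\begin{corollary}\label{cor:flag}
Let $X$ be a Grassmannian in its Pl\"ucker embedding, or $\Flag_n$ with $n\ge4$ in the Segre product of its Pl\"ucker embeddings. There is a re-embedding such that the relative interior of every maximal cone of $\trop(X)$ meets the projection of a maximal prime cone.
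\end{corollary}

Theorem~\ref{thm:main} is the tropical form of a density statement. Call a valuation of full rank \emph{Khovanskii-finite} if its value semigroup on the homogeneous coordinate ring is finitely generated.

\begin{theorem}\label{thm:dense}
Let $X$ be as in Theorem~\ref{thm:main}. Given a divisorial valuation $v$ of $\CC(X)$ and $u_1,\dots,u_k\in\CC(X)^*$, there is a Khovanskii-finite valuation $\val$ with $\val(u_j)=(0,\dots,0,e\,v(u_j))$ for all $j$ and some $e\in\QQ_{>0}$. In particular, every closed point of every birational model of $X$ is the center of a Khovanskii-finite valuation.
\end{theorem}

One might hope for more, namely a prime cone projecting \emph{onto} $C$. This is impossible in general, and the word ``rational'' cannot be removed from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:no}
For $n\ge25$, both $\trop(\Gr(8,\CC^n))$ and $\trop(\Flag_n)$ have a maximal cone onto which no prime cone of any re-embedding projects. Here $\Flag_n$ is taken with its multigraded Pl\"ucker algebra, as in \cite{BLMM}.
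\end{theorem}

The passage between valuations, toric degenerations and prime cones is due to Anderson \cite{An} and to Kaveh and Manon \cite{KM}. Kaveh, Manon and Murata \cite{KMM} showed that every projective variety has a re-embedding with a prime cone of codimension at most one. Some hypothesis is needed to reach a maximal cone: Ilten and Wrobel \cite{IW} showed that very general rational plane curves of degree at least $4$ have no homogeneous Khovanskii-finite valuation. Anderson, K\"uronya and Lozovanu \cite{AKL} obtain finite generation from a complete intersection flag whose curve meets a further hypersurface in only one point. Our task is to construct such a flag with a curve that approximates a prescribed, usually singular, arc.

The manipulation of equations in \S\ref{sec:global} is in the spirit of the work of Eisenbud and Evans \cite{EE} and Mohan Kumar \cite{MK}. One intermediate statement, Lemma~\ref{lem:stci}, concerns set-theoretic equations of formal curves. That subject is treated in \cite{Formal}, also by induction on the complexity of the branch; we prove the version we need. The proof of Theorem~\ref{thm:no} combines a von Staudt type encoding with the familiar example of a non-torsion point on a cubic \cite{An,LM}.

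We point out the limits of Theorem~\ref{thm:main}. The new coordinates have very large degrees and are not the binomials chosen by Procedure~1, so we do not claim that this particular procedure terminates. The theorem concerns one polarization at a time, and the degenerations need not be equivariant for a torus acting on $X$. The bound $5$ comes from the method.

In \S\ref{sec:prelim} we reduce the problem to finding suitable equations. In \S\ref{sec:global} we show how to make local equations global. We use this twice: on blow-ups in \S\ref{sec:arcs}, to approximate arcs, and on $X$ itself in \S\ref{sec:proofs}. Theorem~\ref{thm:no} is proved in \S\ref{sec:no}.

\section{Preliminary notions}\label{sec:prelim}

Let $A=\CC[x_0,\dots,x_N]/I$ be the homogeneous coordinate ring of $X$, and put $n=\dim X$. We follow the minimum convention of \cite{MS}. We regard $\trop(X)$ as a subfan of the Gr\"obner fan and do not divide by its lineality space. Its maximal cones thus have dimension $\dim A$.

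\begin{definition}
A \emph{re-embedding} is a presentation of $A$ by an ideal $I'=I+\langle y_1-g_1,\dots,y_s-g_s\rangle$, where the $g_i$ are homogeneous of positive degree and nonzero in $A$. The map $\pi:\trop(V(I'))\to\trop(X)$ forgets the new coordinates.
\end{definition}

Let $\val:\CC(X)^*\to\ZZ^n$ be a surjective valuation, trivial on $\CC$, where $\ZZ^n$ is ordered lexicographically. Its residue field is $\CC$. Its \emph{value semigroup} consists of the pairs $(d,\val(g/x_0^d))$ with $0\ne g\in A_d$. A \emph{Khovanskii basis} is a set of homogeneous elements whose values generate this semigroup. The next two lemmas are variants of results in \cite{AKL} and \cite{KM}.

\begin{lemma}\label{lem:flag}
Let $X$ be smooth. Suppose that forms $F_1,\dots,F_{n-1},G\in A$ have exactly one common zero $p\in X$, and that $\widehat\cO_{X,p}/(F_1,\dots,F_{n-1})$ is a domain. Let $\ord$ be the order function on its normalization. Then there is a Khovanskii-finite valuation with $\val(u)=(0,\dots,0,\ord u)$ for all $u\in\cO_{X,p}$ of finite order.
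\end{lemma}

\begin{proof}
We may assume $x_0(p)\neq0$. Each $X_i=V(F_1,\dots,F_i)$ is a complete intersection in $X$, and all its components contain $p$. Its completed local ring at $p$ is a domain, because its quotient by a regular sequence is one. Hence $X_i$ is integral. Let $\val$ be the valuation of the flag formed by the $X_i$ and the unique branch of $X_{n-1}$ at $p$.

Let $g\in A_d$ have value $(d,k_1,\dots,k_n)$. Divide $g$ by $F_1^{k_1}$, restrict to $X_1$, and continue in this way. We arrive at a nonzero section of $\cO(d')$ on $X_{n-1}$, where $d'=d-\sum_{i<n}k_i\deg F_i$. Therefore $0\le k_n\le d'\deg X_{n-1}$. The two extremes are attained by $x_0$ and by $G$. So the value semigroup lies in the cone spanned by the values of $x_0,F_1,\dots,F_{n-1},G$. Its algebra is then a finite module over the algebra generated by these $n+1$ values, and it is finitely generated.
\end{proof}

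\begin{lemma}\label{lem:cone}
Let $\val$ be Khovanskii-finite with $\val(x_j/x_0)=(0,\dots,0,e(w_j-w_0))$ for all $j$ and some $e>0$. In every re-embedding whose variables contain a Khovanskii basis, $\mathbf w=(w_j)$ is the image of a relative interior point of a maximal prime cone.
\end{lemma}

\begin{proof}
The kernel $P$ of the surjection $\CC[x,y]\to\gr_\val A$ is prime and contains no monomial. It is generated by finitely many binomials that are homogeneous for the grading by values. By subduction, each of them is the sum of the lexicographically lowest terms of a homogeneous element of $I'$.

Give a variable $g$ the weight $\varepsilon\cdot\val(g/x_0^{\deg g})+w_0\deg g$, where $\varepsilon_1\gg\dots\gg\varepsilon_n=1/e$. This vector $\mathbf w'$ projects to $\mathbf w$ and satisfies $P\subset\init_{\mathbf w'}(I')$. The two ideals have the same Hilbert function, so they agree. Since $P$ is homogeneous for a grading of rank $n+1$, the cone containing $\mathbf w'$ in its relative interior is maximal.
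\end{proof}

\section{Complete intersections with prescribed local equations}\label{sec:global}

Let $m\ge4$. In this section we treat two situations at once.
\begin{itemize}
\item[(G)] $Y=X$ is a smooth rationally connected projective variety of dimension $m$, and $\cO(1)$ is very ample.
\item[(L)] $Y$ is the blow-up of the closed point of $\Spec R$, where $R$ is a power series ring over $\CC$ in $m+1$ variables. Here $X\cong\PP^m$ is the exceptional divisor and $\cO(1)=\cO_Y(-X)$.
\end{itemize}
All closed points of $Y$ lie on $X$. A \emph{form} of degree $d$ is a section of $\cO_Y(d)$.

Let $p\in X$ be a closed point, and let $\phi_1,\dots,\phi_{m-1},\psi\in\cO_{Y,p}$ restrict to a system of parameters of $\cO_{X,p}$. The ideal $J$ they generate defines a closed subscheme $\Gamma\subset Y$ meeting $X$ only at $p$. In case (L) this holds because $\cO_{Y,p}/J$ is finite over the complete ring $R$.

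\begin{proposition}\label{prop:global}
There are forms $F_1,\dots,F_{m-1},G$ of arbitrarily large degrees whose common zero set is the support of $\Gamma$, and such that $(F_1,\dots,F_{m-1},\psi)=J$ in $\cO_{Y,p}$.
\end{proposition}

The idea is as follows. On a complete intersection $D$ through $\Gamma$, a large power of $\cO(1)$ differs from a multiple of $\Gamma$ by a divisor of bounded size. This error is a principal divisor on a rational curve. We place both curves on one complete intersection surface and cancel the error there. In case (L) all these dimensions increase by one.

A subscript $0$ on a sheaf or subscheme denotes restriction to $X$. In case (L), a coherent sheaf or closed subscheme is \emph{horizontal} if it has no associated point on $X$. In case (G) this is no condition.

\begin{lemma}\label{lem:lift}
Let $\mathcal F$ be a horizontal sheaf and $Z$ a horizontal closed subscheme.
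\begin{enumerate}
\item[(a)] Suppose $H^1(\mathcal F_0(d))=0$ for all $d\ge d_0$. Then for these $d$ we have $H^1(\mathcal F(d))=0$, and every section of $\mathcal F_0(d)$ lifts to $\mathcal F(d)$.
\item[(b)] There is a $d_0$, depending only on the Hilbert polynomial of $Z_0$, such that for $d\ge d_0$ every section of $\cO_Z(d)$ extends to a form and $\mathcal I_Z(d)$ is globally generated.
\item[(c)] Suppose $Z_0$ is supported on a smooth rational curve, and $\cO_{Z_0}$ has a filtration by ideals whose quotients are line bundles of nonnegative degree on that curve. Then a line bundle on $Z$ is determined by its degree on the curve.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (G), part (a) is trivial. In case (L), use $0\to\mathcal F(d+1)\to\mathcal F(d)\to\mathcal F_0(d)\to0$ and descend from Serre vanishing. For (b), the restriction of $\mathcal I_Z$ to $X$ is the ideal sheaf of $Z_0$, whose regularity is bounded in terms of the Hilbert polynomial \cite[Lecture~14]{Mum}. Now apply (a) and Nakayama's lemma. For (c), a line bundle of degree zero has a generating section on the rational curve. This section lifts along the filtration, and then to $Z$ by (a) with $d_0=0$.
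\end{proof}

A \emph{general extension} in (b) is obtained by adding a general $\CC$-linear combination of sections that generate $\mathcal I_Z(d)$.

\begin{proof}[Proof of Proposition~\ref{prop:global}]
\emph{Step 1: a relation with a bounded error.}
Choose general forms $f_1,\dots,f_{m-1}$ of one large degree that vanish on $\Gamma$, and let $D$ be their zero scheme. Then $(f_1,\dots,f_{m-1},\psi)=J$ at $p$. By Bertini's theorems $D_0$ is an integral curve, smooth away from $p$. Hence $D$ is integral and horizontal, and $\Gamma$ is a Cartier divisor on it.

Let $W^-\subset D$ be cut out by a general form of large degree. Then $W_0^-$ consists of $r\ge2p_a(D_0)+1$ distinct points different from $p$. Put $a_0=\deg\Gamma_0$, and let $a$ be a positive multiple of $a_0$. For $N_a=a\deg D_0/a_0$, the bundle $\cO_D(a)(W^--N_a\Gamma)$ has degree $r$ on $D_0$. There it is very ample, and its nonnegative twists have no $H^1$. We lift a general section from $D_0$ by Lemma~\ref{lem:lift}(a). This gives a rational section $\sigma$ of $\cO_D(a)$ with
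\begin{equation}\label{eq:sigma}
\operatorname{div}\sigma=N_a\Gamma+W^+-W^- ,
\end{equation}
where $W=W^++W^-$ meets $X$ in $2r$ distinct reduced points different from $p$.

We carry out Steps 2--4 for every $a$, and choose $a$ only in Step 5. \emph{Bounded} will mean bounded independently of $a$. Steps 2--4 use the divisors $W^\pm$, but they use neither $\sigma$ nor the size of $a$.

\medskip\noindent
\emph{Step 2: a rational curve through the error.}
Any finite subset of $X$ lies on the image of a map $\iota:\PP^1\to X$ with $\iota^*T_X$ ample \cite[Theorem~IV.3.9]{Kol}. Apply this to $W_0$, compose with a cover of large degree, and mark one preimage $q_i$ of each point. We may then assume that $\deg\iota^*\cO(1)>2r$ and that all summands of $\iota^*T_X(-\sum q_i)$ have degree at least $2$.

Consider a general deformation of $\iota$ fixing the points $\iota(q_i)$. By the usual dimension count \cite[II.3.7, II.3.14]{Kol}, it is an embedding, has general tangent directions at the $q_i$, and meets $D_0$ nowhere else. Its image $Q_0$ satisfies $Q_0\cap D_0=W_0$ as schemes and
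\begin{equation}\label{eq:normal}
H^1\bigl(N_{Q_0/X}(-W_0)\otimes\cO(j)\bigr)=0\qquad(j\ge0).
\end{equation}
The curve deforms, with these properties, when $W_0$ moves in an open subset of the configuration space of $D_0\setminus p$. That space is quasi-compact. So we can take $\deg Q_0$ and $\deg N_{Q_0/X}$ to be bounded.

In case (G) put $Q=Q_0$. In case (L), extend $Q_0$ to the successive thickenings of $X$ by lifting its $m-1$ local equations to functions that vanish on $W$. The obstructions to gluing lie in the groups \eqref{eq:normal}. Grothendieck's existence theorem then gives a horizontal subscheme $Q\supset W$ with $Q\cap X=Q_0$. In both cases $Q\cap D=W$ as schemes, by Nakayama's lemma, and $p\notin Q$.

\medskip\noindent
\emph{Step 3: a surface containing both curves.}
Consider tuples of forms $(t,g_1,\dots,g_{m-2})$ in $\mathcal I_D$ with zero set $D$ and with the following properties.
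\begin{enumerate}
\item[(i)] At every point of $W_0$, the forms $t,g_1,\dots,g_{m-3}$ are independent in $\mathcal I_D/\mm\mathcal I_D$.
\item[(ii)] At $p$, any $m-2$ members of the tuple are independent in $\mathcal I_D/\mm\mathcal I_D$.
\item[(iii)] On $Q$, the forms $t,g_1,\dots,g_{m-3}$ generate the ideal of $W$, and $t$ alone generates it near $W$.
\end{enumerate}
General linear combinations of the $f_i$ form such a tuple. Indeed, two of them suffice in (iii), and $m\ge4$.

Let $k\ge2$, and let $\beta$ be a section of $\cO_Q(k\deg g_{m-2})$ that vanishes on $W$. For $k$ above a bounded threshold we can find forms $h_i$ such that
\begin{equation}\label{eq:move}
g'=g_{m-2}^k+h_0t+h_1g_1+\dots+h_{m-3}g_{m-3}
\end{equation}
restricts to $\beta$ on $Q$ and $h_{m-3}$ is a unit along $W$. To see this, let $\mathcal K$ be the kernel of the surjection onto $\cO_Q(-W)$ given by (iii). Its splitting type on $Q_0$ is bounded. So, above a bounded degree, its twists are globally generated and have no $H^1$. The vanishing solves \eqref{eq:move} on $Q$. Along $W$, the bundle $\mathcal K$ surjects onto the last summand, because $t$ generates the ideal of $W$ there. This lets us make $h_{m-3}$ a unit. Finally we take general extensions of the $h_i$, which in particular do not vanish at $p$.

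Replace the tuple by $(t,g',g_1,\dots,g_{m-3})$. This \emph{move} preserves the zero set and properties (i) and (ii). In the first move choose $\beta$ with divisor $cW$, which Lemma~\ref{lem:lift}(c) allows when $2r\mid k$. Call the resulting form $s$. Thus $2rc=\deg s\cdot\deg Q_0$, and $c\ge2$. Then make $m-3$ moves with $\beta=0$. Property (iii) holds before each of them because $s$ is among $g_1,\dots,g_{m-3}$. We reach a tuple
\[
(t,F_1,\dots,F_{m-3},s),\qquad F_i|_Q=0 .
\]

The section $-t^c/s$ is regular on $Q$ and is a unit along $W$. Its degree is $c\deg t-\deg s\ge\deg s/2r$. If $\deg s$ was chosen large, it has a general extension $h$. Put
\[
F_{m-2}=t^c+hs,\qquad S=V(F_1,\dots,F_{m-2}).
\]
All degrees so far can be taken bounded. The scheme $S$ contains $D$ and $Q$, and $S\cap V(s)=D$ as sets. Hence every component of $S_0$ is a surface containing $D_0$, and $S$ is a horizontal complete intersection. By (ii), the forms $F_1,\dots,F_{m-2}$ are part of a minimal system of generators of $\mathcal I_D$ at $p$.

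The conormal bundle of $Q_0$ has rank $m-1$. On $Q_0\setminus W_0$, the free choice of extensions moves each $dF_i$ by sections that generate this bundle. Since $Q_0$ is a curve, the $m-2$ sections $dF_i$ are independent at every such point. So $S_0$ is smooth along $Q_0\setminus W_0$.

Now let $q\in W_0$, and work in the regular ring $\cO_{Y,q}/(F_1,\dots,F_{m-3})$. By (i) we have $\mathcal I_D=(t,y)$ for some $y$. By (iii) we may assume $y|_Q=0$. Since $V(t,s)=D$ as sets,
\[
s=\epsilon y^\ell+tu
\]
with $\epsilon$ a unit. Here $\ell\ge2$ is the multiplicity of $V(t,F_1,\dots,F_{m-3},s)$ along $D$, so it is bounded and independent of $q$. We have $u(q)=0$ because $c\ge2$. Reading the last move \eqref{eq:move} modulo $\mathcal I_D^2$ gives $u=-h_0/h_{m-3}$ on $D$. As $h_0$ is a general extension from $Q$, the function $u$ has a simple zero on $D_0$ at $q$.

Set $x=-(t^{c-1}+hu)/(h\epsilon)$. Then $t,x,y$ restrict to local coordinates on the threefold $X\cap V(F_1,\dots,F_{m-3})$, and $F_{m-2}=h\epsilon(y^\ell-tx)$. Thus near $q$ we have
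\begin{equation}\label{eq:model}
S=\{tx=y^\ell\},\qquad D=\{t=y=0\},\qquad Q=\{x=y=0\},\qquad s|_S=\text{unit}\cdot t^c .
\end{equation}
In particular $\cQ=\ell Q$ is a Cartier divisor on $S$. It has equation $x$ at $q$, and $\cQ|_D=W$.

Let $\mathcal N$ be the conormal sheaf of $Q_0$ in $S_0$ modulo torsion. By \eqref{eq:model} it is generated by $y$ at $q$, and the torsion has length one there. Hence
\[
\deg\mathcal N=\deg Q_0\cdot\sum_i\deg F_i-\deg N_{Q_0/X}-2r ,
\]
which is nonnegative if $\deg s$ was chosen large. Filter the structure sheaf of $(j\cQ)_0$ by order of vanishing along $Q_0$. At $q$ the quotients are generated by $y^ix^{i'}$ with $i<\ell$ and $i'<j$. They are the line bundles $\mathcal N^{i+\ell i'}(i'W_0)$. So Lemma~\ref{lem:lift}(c) applies to every $j\cQ$, and $\cQ\cdot Q_0<0$.

\medskip\noindent
\emph{Step 4: completing $Q$ to a hypersurface section.}
Put $b=3r$. On $(b+1)\cQ$, let $\Delta^\pm$ be the Cartier divisor supported on $W^\pm$ with local equation $t$. Both have degree $r$ on $Q_0$. They are therefore the zero divisors of two sections $\theta_\pm$ of one line bundle $\mathcal M$. Write $\theta=\theta_+/\theta_-$.

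Fix a large multiple $d_z$ of $ra_0$, independent of $a$. On $(b+1)\cQ$ we have $\cO(d_z)(-b\cQ)\cong\mathcal M^M$ for a bounded positive integer $M$. Regard $\theta_+^M-\theta_-^M$ as a section of $\cO(d_z)$ on $(2b+1)\cQ$ that vanishes on $b\cQ$. Let $z$ be a general extension of it. Then $z(p)\ne0$, so $z$ vanishes on no component of $S_0$. On $S$,
\[
\operatorname{div}z=b\cQ+Q',
\]
where the Cartier divisor $Q'$ is disjoint from $W$, and $\theta^M=1$ on the scheme $Q'\cap(b+1)\cQ$. Put $Z_j=j\cQ+Q'$. This is the scheme-theoretic union of $j\cQ$ and $Q'$, because $S$ is Cohen--Macaulay and they have no common component. For bounded $j$, the schemes $j\cQ$ and $Z_j$ are horizontal, and their restrictions to $X$ have bounded Hilbert polynomials.

Fix a large integer $d_\tau$, independent of $a$, that is divisible by all of the finitely many numbers $a_0bM\deg s$ that occur. Put $\mu=d_\tau/(b\deg s)$. Since $M\mid\mu$, the sections
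\[
\theta^{c\mu}s^{b\mu}\ \text{ on }(b+1)\cQ,\qquad s^{b\mu}\ \text{ on }Q'
\]
glue to a section on $Z_{b+1}$. Extend it to a form $\tau$ of degree $d_\tau$. Also extend $(\theta^cs)^{(b-1)\mu}$ from $(b+1)\cQ$ to a form $\eta$. By \eqref{eq:model} these sections are regular, and on $S$, modulo $x^{b+1}$,
\begin{equation}\label{eq:tau}
\tau\equiv\text{unit}\cdot s^{(b\pm1)\mu}\ \text{ at }W^\pm,\qquad
\eta\equiv\text{unit}\cdot s^{2(b-1)\mu}\ \text{ at }W^+,\qquad
\eta\equiv\text{unit}\ \text{ at }W^- .
\end{equation}
Since $s|_D=0$, the section $\tau|_D$ vanishes on the divisor $Z_{b+1}|_D$.

\medskip\noindent
\emph{Step 5: cancelling the error.}
For a large integer $\nu$, take $a=\nu d_\tau-d_z$, a positive multiple of $a_0$. We construct a form of degree $\nu d_\tau$,
\[
f=\tau^\nu+\eta^\nu\rho_1+\rho_2,
\]
such that $\rho_1$ vanishes on $Z_{b-1}$, $\rho_2$ vanishes on $Z_{b+1}$, and
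\begin{equation}\label{eq:f}
f|_D=\sigma z .
\end{equation}
By \eqref{eq:sigma}, the section $\sigma z$ vanishes on $Z_{b-1}|_D+2W^+$, and $\eta$ is a unit along $W^-$. First choose $\rho_1$, of degree $\nu d_\tau/b$, such that $\sigma z-\eta^\nu\rho_1$ vanishes on $Z_{b+1}|_D$. Then choose $\rho_2$ to be a general solution of \eqref{eq:f}.

These are extension problems from the subschemes of $S$ with ideals $\mathcal I_{2W}(-Z_{b-1})$ and $\mathcal I_D(-Z_{b+1})$, where $2W$ is taken as a divisor on $D$. Their structure sheaves are extensions of $\cO_{Z_{b\mp1}}$ by line bundles of bounded degree on $2W$ and on $D$. So they are horizontal with bounded Hilbert polynomials. By Lemma~\ref{lem:lift}(b), the lower bound required for $\nu$ is independent of $a$, and our choice of $a$ is legitimate.

Put $F_{m-1}=f$. At $p$, equation \eqref{eq:f} gives $f\equiv f'\bmod\psi$ with $f'\in\mathcal I_D$. Since $\rho_2$ is general, $F_1,\dots,F_{m-2},f'$ generate $\mathcal I_D$ there. Hence $(F_1,\dots,F_{m-1},\psi)=J$.

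Let $D^*=S\cap V(f)$. On the reduced zero set of $z$ in $S$ we have $f=\tau^\nu$. So $D^*\cap V(z)=D\cap V(z)$ as sets. This meets $X$ in finitely many points, so $z$ is a nonzerodivisor on $D^*$. Consider on $D^*$ the rational section
\[
G_0=\bigl(s^{b\mu\nu}/z\bigr)^{b^2-1}
\]
of $\cO(a(b^2-1))$. We claim that it is a unit at every closed point $q$ of $D\cap V(z)$.

If $q\in Q'$, then $f=s^{b\mu\nu}+u_2z$ in $\cO_{S,q}$ for some $u_2$. By \eqref{eq:f} we have $u_2|_D=\sigma$, which is a unit at $q$. So $s^{b\mu\nu}/z=-u_2$ is a unit on $D^*$.

If $q\in W^\pm$, then \eqref{eq:tau} and the inequality $2(b-1)\ge b+1$ give
\[
f=u_1s^{(b\pm1)\mu\nu}+u_2x^{b\pm1}
\]
in $\cO_{S,q}$, with $u_1$ a unit. By \eqref{eq:sigma} and \eqref{eq:f}, the restriction $f|_D$ is a unit times $x^{b\pm1}$. So $u_2$ is a unit too. On $D^*$, the elements $s^{(b\pm1)\mu\nu}$ and $x^{b\pm1}$ thus differ by a unit. Raise them to the power $b(b\mp1)$ and use $z=\text{unit}\cdot x^b$. This proves the claim.

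So $G_0$ is regular on $D^*$. Its zeros are the points of $D\setminus V(z)$ at which $\sigma$ vanishes, and these form the support of $\Gamma$. A high power of $G_0$ extends to the required form $G$.
\end{proof}

\section{Approximating arcs by complete intersections}\label{sec:arcs}

In this section $R$ is a power series ring over $\CC$ in $n\ge5$ variables, with maximal ideal $\mm$.

\begin{lemma}\label{lem:stci}
Let $\mathfrak p\subset R$ be a prime with $\dim R/\mathfrak p=1$. There are $\phi_1,\dots,\phi_{n-2},\psi\in R$ that generate an ideal with radical $\mathfrak p$, and such that $R_{\mathfrak p}/(\phi_1,\dots,\phi_{n-2})$ is regular.
\end{lemma}

\begin{proof}
We use induction on the number of point blow-ups needed to make the branch smooth. The statement is clear for a smooth branch. Otherwise let $Y$ be the blow-up, and let $p$ be the point where the strict transform meets the exceptional divisor. By induction the strict transform has equations $\phi_i,\psi\in\widehat\cO_{Y,p}$ as in the statement.

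The ring $\widehat\cO_{Y,p}/(\phi,\psi)^2$ is finite over $R$, so $\cO_{Y,p}$ surjects onto it by Nakayama's lemma. We may therefore assume $\phi_i,\psi\in\cO_{Y,p}$. Apply case (L) of Proposition~\ref{prop:global}, with $m=n-1$, to $\phi_1,\dots,\phi_{n-2},\psi^2$. A form of degree $d$ on $Y$ is an element of $\mm^d$. So we obtain $F_1,\dots,F_{n-2},G\in R$ with zero set $V(\mathfrak p)$. The equality $(F,\psi^2)=(\phi,\psi^2)$ shows that the $F_i$ are independent in $\mathfrak pR_{\mathfrak p}/\mathfrak p^2R_{\mathfrak p}$.
\end{proof}

An \emph{arc} is a local $\CC$-algebra homomorphism $\gamma:R\to\CC[[t]]$.

\begin{proposition}\label{prop:arc}
Let $\gamma$ be an arc, and let $u_1,\dots,u_k\in R$ satisfy $\gamma(u_j)\ne0$. There are $\phi_1,\dots,\phi_{n-1}\in\mm$, an integer $K\ge1$ and $e\in\QQ_{>0}$ with the following property. Whenever $\phi_i'\equiv\phi_i\bmod\mm^K$ for all $i$, the ring $R/(\phi'_1,\dots,\phi'_{n-1})$ is a one-dimensional domain, and each $u_j$ has order $e\ord_t\gamma(u_j)$ on its normalization.
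\end{proposition}

\begin{proof}
After changing $\gamma$ in high order we may assume that it is not constant. Its kernel then defines a branch $\Gamma$. The orders $o_j$ of the $u_j$ on $\Gamma$ are proportional to their orders along $\gamma$. Enlarge the list so that $o_1$ and $o_2$ are positive and coprime.

Take $\phi_1,\dots,\phi_{n-2},\psi$ from Lemma~\ref{lem:stci}. The surface $\Sigma=V(\phi_1,\dots,\phi_{n-2})$ is Cohen--Macaulay, all its components contain $\Gamma$, and it is regular at the generic point of $\Gamma$. So it is integral. Choose a resolution of $\Sigma$ whose closed fiber is a divisor and on which $\psi u_1\cdots u_k$ has simple normal crossings. The strict transform of $\Gamma$ meets the closed fiber in one point $q$. In suitable local parameters $x,y$ at $q$,
\[
u_j=\text{unit}\cdot x^{o_j},\qquad \psi=\text{unit}\cdot x^\alpha y^\lambda .
\]

Let $\chi=u_1^iu_2^{i'}$, with $i,i'$ large and $\beta=io_1+i'o_2-\alpha$ prime to $\lambda$. The function $\chi/\psi$ is regular and vanishes at every point of the closed fiber other than $q$. So the non-exceptional part of the divisor of $\psi-\chi$ is the single reduced branch $y^\lambda=\text{unit}\cdot x^\beta$. On it, $u_j$ has order $\lambda o_j$. For all but finitely many $\beta$, the resolution is an isomorphism at the generic point of this branch. Put $\phi_{n-1}=\psi-\chi$. Then $R/(\phi_1,\dots,\phi_{n-1})$ is irreducible, generically reduced and Cohen--Macaulay. Hence it is a domain, and the $u_j$ have the required orders.

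Stability under perturbation is finite determinacy, whose proof we recall. Write $\phi$ for the column of the $\phi_i$, and $d\phi$ for its Jacobian matrix in the variables $\mathbf x$. The singularity is isolated, so $\mm^cR^{n-1}\subset(\phi)R^{n-1}+d\phi\cdot R^n$ for some $c\ge1$. If $K>2c$, write $\phi'-\phi=U\phi+d\phi\cdot\xi$, with the entries of $U$ and $\xi$ in $\mm^{K-c}$. Then
\[
(1-U)\,\phi'(\mathbf x-\xi)\equiv\phi\bmod\mm^{2(K-c)} .
\]
By iteration, an automorphism congruent to the identity modulo $\mm^{K-c}$ carries $(\phi')$ to $(\phi)$. For large $K$ it does not change the orders of the $u_j$.
\end{proof}

\section{Toric degenerations from arbitrary cones}\label{sec:proofs}

Let $X\subset\PP^N$ be smooth and rationally connected of dimension $n\ge5$.

\begin{proposition}\label{prop:val}
Let $\gamma:\widehat\cO_{X,p}\to\CC[[t]]$ be an arc at a closed point $p$, and let $u_1,\dots,u_k\in\cO_{X,p}$ satisfy $\gamma(u_j)\neq0$. There are a Khovanskii-finite valuation $\val$ and $e\in\QQ_{>0}$ with $\val(u_j)=(0,\dots,0,e\ord_t\gamma(u_j))$ for all $j$.
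\end{proposition}

\begin{proof}
Take $\phi_1,\dots,\phi_{n-1}$ and $K$ from Proposition~\ref{prop:arc}. After changing the $\phi_i$ modulo $\mm^K$, they lie in $\cO_{X,p}$. Complete them to a system of parameters by some $\psi\in\mm^K$. Case (G) of Proposition~\ref{prop:global} gives $F_1,\dots,F_{n-1},G$ whose only common zero is $p$. We take their degrees so large that they belong to $A$.

Modulo $\psi$, the $F_i$ and the $\phi_i$ are minimal systems of generators of the same ideal. Hence
\[
(F_1,\dots,F_{n-1})=(\phi_1+r_1\psi,\dots,\phi_{n-1}+r_{n-1}\psi)
\]
for some $r_i\in\cO_{X,p}$. By Proposition~\ref{prop:arc} this ideal defines an integral formal branch with the required orders. Now apply Lemma~\ref{lem:flag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbf w\in\trop(X)$ be rational, and number the coordinates so that $w_0$ is minimal. By the fundamental theorem of tropical geometry \cite[Theorem~3.2.3]{MS}, the vector $\mathbf w$ is the valuation of a point of the cone over $X$ with Puiseux series coordinates. This point gives an arc on $X$ along which the orders of the $x_j/x_0$ are one positive multiple of the $w_j-w_0$. Apply Proposition~\ref{prop:val} to these functions. The resulting valuation satisfies the hypothesis of Lemma~\ref{lem:cone}. Do this for each $\mathbf w_i$, and adjoin the union of the $k$ finite Khovanskii bases.
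\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flag}]
Choose a rational point in the relative interior of each maximal cone and apply Theorem~\ref{thm:main}. Grassmannians of dimension less than $5$ are projective spaces or $\Gr(2,\CC^4)$, whose maximal cones are already prime.
\end{proof}

Modulo the gradings, the Segre map identifies the tropical flag variety of \cite{BLMM} linearly with the one used here. So the corollary covers every cone of their fan, including all non-prime cones of $\trop(\Flag_5)$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Realize $v$ by a prime divisor on a smooth model dominating $X$. Write the $u_j$ as quotients of functions regular on an affine open set that meets the center of $v$. Apply Proposition~\ref{prop:val} to these functions and to an arc transversal to the divisor at a general point.

For the last assertion, let $q$ be a closed point of a birational model. Take $v$ centered at $q$, and let the $u_j$ be affine coordinates vanishing at $q$. Then all $\val(u_j)$ are positive, so $\val$ is centered at $q$.
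\end{proof}

\section{A cone onto which no prime cone projects}\label{sec:no}

Let $\Phi=y^2+y+x-x^3$. The origin is a point of infinite order on the elliptic curve $\Phi=0$ \cite[Example~IV.4.23.8]{Har}, and $x,\Phi$ are local parameters of the plane there.

\begin{lemma}\label{lem:cubic}
Let $v$ be a real valuation of $\CC(x,y)$, trivial on $\CC$, with $v(x),v(y)>0$. Suppose that $\kappa=v(\Phi)/v(x)$ is irrational and greater than $9$. Then the value semigroup of $v$ on the homogeneous coordinate ring of $\PP^2$ is not finitely generated.
\end{lemma}

\begin{proof}
Normalize $v(x)=1$. The valuation is monomial in $x,\Phi$, so each nonzero polynomial $g$ has $v(g)=i+\kappa j$ for unique integers $i,j\ge0$. Suppose $\deg g\le d$, and write $g=\Phi^kg'$ with $\Phi\nmid g'$. Then $v(g')$ is at most the order of $g'$ on the cubic at the origin, which is at most $3(d-3k)$. Hence $i+9j\le3d$.

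The triangle $i,j\ge0$, $i+9j\le3$ has area $1/2$, and there are $\binom{d+2}{2}$ values in degree $d$. If the semigroup were finitely generated, its polygon would therefore be the whole triangle. The vertex $(3,0)$ would give a curve of some degree $d$ meeting the cubic only at the origin. The origin would then be a torsion point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $A$ be the Pl\"ucker algebra in question. Write a general $8$-dimensional subspace as the row space of $(\mathrm{Id}\mid(b_{ij}))$, where $0\le i\le7$ and $0\le j\le n-9$. Put $a_{ij}=b_{ij}b_{00}/(b_{i0}b_{0j})$. Row $0$ and column $0$ of $(a_{ij})$ consist of ones, and the other entries are algebraically independent. Up to sign, every minor of $(a_{ij})$ is a Laurent monomial in the Pl\"ucker coordinates. This includes the difference of any two entries in a row or column other than the zeroth.

Put $x=a_{11}$ and $y=a_{12}$. The matrix
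\[
H=\begin{pmatrix}
0&y&1&1&x&0\\ y&1&0&0&0&0\\ y&0&1&0&0&0\\ x&0&0&1&0&0\\ 0&0&0&0&1&x\\ x&0&0&0&0&1
\end{pmatrix}
\]
has determinant $-\Phi$. Index it by rows $2,\dots,7$ and columns $3,\dots,8$, and let $\delta$ be the corresponding minor of $(a_{ij})$.

We make a list $\epsilon_1,\epsilon_2,\dots$ of minors. If $H_{ij}\in\{0,1\}$, include $a_{ij}-H_{ij}$. For each of the other eight positions, take a separate column $l\in\{9,\dots,16\}$ and include
\[
a_{1l}-H_{ij},\qquad a_{il}-a_{1l},\qquad a_{ij}-a_{il}.
\]
The elements $x,y,\epsilon_1,\epsilon_2,\dots$ are algebraically independent, and $\delta$ is a polynomial in them that is congruent to $-\Phi$ modulo the $\epsilon_k$. For a real valuation $v$ of $A$, consider the conditions
\begin{equation}\label{eq:open}
v(x)>0,\qquad v(y)>0,\qquad 9v(x)<v(\delta)<v(\epsilon_k)\ \text{ for all }k.
\end{equation}
They imply $v(\Phi)=v(\delta)$. They are strict rational linear inequalities in the vector $(v(p_J))$, which lies in the tropical variety.

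Take a monomial valuation in $x,\Phi,\epsilon_1,\epsilon_2,\dots$ that satisfies \eqref{eq:open} with $v(\Phi)/v(x)$ irrational, and extend it to the fraction field of $A$. Let $C$ be a maximal cone containing its vector. The rational linear forms giving $v(x)$ and $v(\delta)$ are independent on $C$. Choose $\mathbf w$ in the relative interior of $C$ that satisfies \eqref{eq:open} and whose coordinates span a $\QQ$-vector space of dimension $\dim A$. At $\mathbf w$ the ratio of the two linear forms is irrational.

If a prime cone projects onto $C$, then $\mathbf w=\pi(\mathbf w')$ for some $\mathbf w'$ in its relative interior. We show that no prime cone contains such a point. The filtration by $\mathbf w'$-weight would have the domain $\CC[p,y]/\init_{\mathbf w'}(I')$ as its graded ring. It would thus define a valuation $v$ with $v(p_J)=w_J$ and with $\gr_vA$ finitely generated.

Only finitely many real valuations satisfy $v(p_J)=w_J$ for all $J$. Indeed, they agree on the field generated by $\dim A$ Pl\"ucker coordinates with rationally independent values, and the fraction field of $A$ is finite over that field. The torus $T$ generated by the diagonal matrices and the grading permutes this finite set. Being divisible, it acts trivially. So $v$ is $T$-invariant, and $\gr_vA$ is graded by $T$-weights.

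Let $\chi$ be the common weight of the three cubic Pl\"ucker monomials
\[
p_{1\cdots8}^3\,b_{10}b_{01}b_{02},\qquad p_{1\cdots8}^3\,b_{00}b_{11}b_{02},\qquad p_{1\cdots8}^3\,b_{00}b_{01}b_{12}.
\]
Their ratios are $1:x:y$. Comparing row and column degrees in the $b_{ij}$ shows that they generate $B=\bigoplus_dA_{d\chi}$. So $B$ is the homogeneous coordinate ring of $\PP^2$. The ring $\gr_vB$ is the ring of invariants of $\ker\chi$ in $\gr_vA$, so it is finitely generated. This contradicts Lemma~\ref{lem:cubic}.
\end{proof}

\end{document}
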